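# A short proof of the (1.5 + ε)-approximation for Steiner Tree Augmentation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ravi, Zhang and Zlatin gave a $(1.5+\varepsilon)$-approximation algorithm for the Steiner Tree Augmentation Problem. We give a short, self-contained proof of their theorem, based on two observations. First, each component of a minimal solution is an image of the subtree that it covers, so components need not be restricted in size. Second, any cover of a tree by subtrees can be peeled into layers in a way that replaces the dependency-graph decomposition theorem. The running time also improves, from $n^{2^{O(1/\varepsilon)}}$ to $n^{O(1/\varepsilon)}$.

## 1. Introduction

In the *Steiner Tree Augmentation Problem* (STAP) we are given a graph $G=(V,E)$ with $n$ vertices, terminals $R\subseteq V$, and a minimal Steiner tree $T$ for $R$. The edges in $L=E\setminus E(T)$ are called *links* and have costs $c\ge 0$. We seek a cheapest $F\subseteq L$ such that $T\cup F$ has two edge-disjoint paths between every two terminals. Links may have ends outside $T$. We write $\mathrm{OPT}$ for the optimal cost.

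**Theorem.** *For every $\varepsilon\in(0,1]$ there is a deterministic polynomial-time $(1.5+\varepsilon)$-approximation algorithm for STAP. It uses $n^{O(1/\varepsilon)}$ arithmetic operations.*

### Previous results

Jain's algorithm [9] gives ratio 2 for STAP. The case $V(T)=V$ is Weighted Tree Augmentation (WTAP). For WTAP, Cohen and Nutov [3] obtained $1+\ln 2$ on trees of bounded radius. Traub and Zenklusen obtained $1+\ln 2+\varepsilon$ [12] and then $1.5+\varepsilon$ [13] on all trees. Cohen-Addad, Drygala, Klein and Svensson [4] recently gave a randomized $1.49$-approximation for WTAP by rounding a lifted linear program.

For STAP, the best ratio I know of is the $1.5+\varepsilon$ of Ravi, Zhang and Zlatin [10, Theorem 1.1]. Their proof has four stages:

1. Reduce to hyper-links of size $2^{O(1/\varepsilon)}$, using the Borchers–Du theorem [2] and the Dreyfus–Wagner algorithm [5].
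2. Extend the decomposition theorem of [12] to hyper-links. This uses a dependency graph whose key properties are imported from [3, 12].
3. Optimize over thin sets of hyper-links by dynamic programming.
4. Run the local search of [13], with witness sets taken from Euler tours.

Hathcock and Zlatin [8] extended the result to higher connectivity by the same plan.

### What is new

The ratio is that of [10]. The contributions are the simpler proof and the running time.

- **Lemma 1 removes stage 1.** It describes an optimal solution, without loss, by maps from subtrees of $T$ into $V$. No hyper-links or Steiner tree computations are needed. Stage 3 then becomes an ordinary labelling problem on $T$.
- **Lemma 2 replaces stage 2** with a direct peeling argument that uses no dependency graph. This also simplifies the proofs of [12, 13] for WTAP.

The proof assumes only Menger's theorem, Euler tours and shortest paths.

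Several ideas are borrowed, and are proved here in the form needed. Disjoint vertical paths and their minimal covers come from [3]. Finding a move by dynamic programming comes from [12]. The local search is that of [13]; its potential was inspired by [6] and has the form of Rosenthal's potential [11]. The use of Euler tours is from [10]. Averaging over windows is the shifting technique [1], also used in [12]. The map in Lemma 1 is the lowest-common-ancestor map used to compare trees in phylogenetics [7].

### Conventions

A link set *covers* an edge $e$ of $T$ if it contains a path joining the two components of $T-e$. Since $T$ is minimal, each of its edges separates two terminals. So by Menger's theorem, $F$ is feasible if and only if it covers every edge of $T$. This condition depends only on $T$, so from now on we take $R=V(T)$.

We assume that $T$ has an edge, that $L$ is feasible, and that only the cheapest of any parallel links is kept. Let $d$ be the shortest-path distance in $(V,L)$, possibly infinite. Paths, subtrees and subforests of $T$ are identified with their edge sets. In a rooted tree, every vertex counts as its own descendant.

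## 2. Solutions are drawings of subtrees

A *drawing* $(S,\phi)$ consists of a subforest $S$ of $T$, possibly empty, and a map $\phi:V(S)\to V$ with $\phi(v)=v$ for every leaf $v$ of $S$. Its *cost*, which we require to be finite, is
$$\sum_{uv\in S} d(\phi(u),\phi(v)).$$
For example, a link $ab$ with $a,b\in R$ gives a drawing of the $a$–$b$ path of $T$: map $b$ to itself and all other vertices to $a$.

To *realize* a drawing, take the union of shortest link paths from $\phi(u)$ to $\phi(v)$, one for each $uv\in S$. This link set costs no more than the drawing. It also covers every $e\in S$. Indeed, $e$ lies on a path of $S$ between two leaves, and the image of that path is a walk of links between the same two leaves.

**Lemma 1.** *There are at most $n/2$ drawings, of total cost at most $\mathrm{OPT}$, whose forests are nonempty subtrees with union $T$.*

*Proof.* Let $F^*$ be an inclusion-minimal optimal solution. It is a forest, because deleting a link on a cycle does not change what is covered. Let $K$ be one of its at most $n/2$ components, and let $A=V(K)\cap R$. The edges covered by $K$ form the smallest subtree $S$ of $T$ containing $A$, and $S$ is nonempty by minimality. It suffices to draw $S$ at cost at most $c(K)$.

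Root both $K$ and $S$ at the same vertex $a\in A$. For $v\in V(S)$, let $A_v$ be the set of descendants of $v$ in $S$ that belong to $A$. This set is nonempty, since all leaves of $S$ are in $A$. Define
$$\phi(v)=\text{the lowest common ancestor of }A_v\text{ in }K.$$
Then $\phi(a)=a$. Every leaf $v\ne a$ has $A_v=\{v\}$, so $\phi(v)=v$.

Fix a link $f\in K$, and let $B$ be the set of vertices of $A$ below $f$ in $K$. By minimality, some edge $e\in S$ is not covered by $K-f$. Neither component of $K-f$ has vertices of $A$ on both sides of $e$, so $e$ and $f$ split $A$ in the same way. Thus $B=A_w$ for some $w\ne a$. Choose the highest such $w$. For every $v\in V(S)$,
$$\phi(v)\text{ is below }f\iff A_v\subseteq A_w\iff v\text{ is a descendant of }w .$$
For the second equivalence, $\emptyset\ne A_v\subseteq A_w$ forces $v$ to be a descendant or an ancestor of $w$. If it were a proper ancestor, then $A_v=A_w$, contrary to the choice of $w$.

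Hence $f$ lies on the path of $K$ from $\phi(u)$ to $\phi(v)$ for exactly one edge $uv\in S$, namely the parent edge of $w$. These paths therefore partition $K$, and $(S,\phi)$ costs at most $c(K)$. ∎

## 3. Peeling a cover into layers

From now on fix a root of $T$. A *vertical path* is a nonempty path from a vertex to one of its ancestors. The *top* of a subtree is its vertex nearest the root.

**Lemma 2.** *Let $\mathcal P$ be a set of edge-disjoint vertical paths. Any family of $q$ nonempty subtrees with union $T$ can be partitioned into layers $1,2,\dots$, all empty after layer $2q$, such that:*

*(a) the subtrees in each layer are vertex-disjoint;*

*(b) each $P\in\mathcal P$ is contained in the union of four consecutive layers.*

*Proof.* Say that a path of $\mathcal P$ *enters* a subtree $X$ if it contains both an edge of $X$ and the parent edge of the top of $X$. At most one path enters $X$, since the paths are edge-disjoint.

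We remove the given subtrees in rounds. Let $U_i$ be the union of those remaining at the start of round $i$, so that $U_1=T$. In round $i$, do the following for each component $X$ of $U_i$.

- If a path $Q$ enters $X$, remove an inclusion-minimal set of remaining subtrees whose union contains $Q\cap X$.
- Otherwise, remove one remaining subtree that contains the top of $X$.

In both cases the removed subtrees lie in $X$, and their union $Y_X$ is connected and contains the top of $X$. There are at most $q$ rounds.

**(a)** In the first case, the removed subtrees meet $Q$ in subpaths $I_1,\dots,I_t$, none containing another. Number these from top to bottom. If $j'\ge j+2$, then $I_j$ and $I_{j'}$ share no vertex, since otherwise $I_{j+1}$ would be redundant. So some edge of $Q$ lies between them. The two corresponding subtrees lie on opposite sides of that edge, and are therefore vertex-disjoint.

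Put the odd-numbered subtrees in layer $2i-1$ and the even-numbered ones in layer $2i$. In the second case, put the single subtree in layer $2i-1$. Different components of $U_i$ are vertex-disjoint, so (a) holds.

**(b)** Let $i$ be the last round with $P\subseteq U_i$, and let $X$ be the component of $U_i$ containing $P$. Since $Y_X$ is connected and contains the top of $X$, the edges of $P$ in $Y_X$ form an upper segment of $P$, possibly empty. The other edges form a lower segment $P'\subseteq U_{i+1}$.

If $P'$ is nonempty, it lies in one component $X'$ of $U_{i+1}$. This component contains the lowest edge of $P$, but not all of $P$, by the choice of $i$. A path going upward can leave $X'$ only through the parent edge of its top. So $P$ enters $X'$, and the subtrees removed in round $i+1$ contain $P'$. In either case, $P$ lies in the union of layers $2i-1,\dots,2i+2$. ∎

## 4. States and moves

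A *pair* $(P,W)$ consists of a vertical path $P$ and a link set $W$ that covers every edge of $P$. Given a list of pairs, the *load* $\ell_f$ of a link $f$ is the number of pairs whose link set contains $f$. The *potential* of the list is
$$\Phi=\sum_{f\in L}c(f)\,H(\ell_f),\qquad\text{where } H(m)=1+\tfrac12+\dots+\tfrac1m,\quad H(0)=0 .$$

A *state* is a list of pairs $(P,W_P)$, $P\in\mathcal P$, whose paths partition $E(T)$. Its link set $F=\bigcup_P W_P$ is feasible. Sharing the cost of each link equally among its users gives each path a *price*:
$$p(P)=\sum_{f\in W_P}\frac{c(f)}{\ell_f},\qquad\text{so that}\qquad \sum_{P\in\mathcal P}p(P)=c(F).$$

Let $k=4+\lceil 6/\varepsilon\rceil$. A *move* consists of $k$ drawings $(S_1,\phi_1),\dots,(S_k,\phi_k)$ and a set $\mathcal D\subseteq\mathcal P$ of *dropped* paths, each contained in $S_1\cup\dots\cup S_k$. Its *gain* is
$$\sum_{P\in\mathcal D}p(P)-\frac32\sum_{j=1}^k\operatorname{cost}(S_j,\phi_j).$$

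The next three lemmas show that a good move exists, can be found, and can be carried out.

**Lemma 3.** *In every state, the maximum gain $g$ of a move satisfies*
$$(n+k)\,g\ \ge\ (k-3)\,c(F)-\tfrac32\,k\cdot\mathrm{OPT}.$$

*Proof.* Apply Lemma 2 to $\mathcal P$ and the subtrees from Lemma 1. By (a), the drawings in layer $i$ combine into one drawing $\Delta_i$. Take $\Delta_i$ to be empty for $i\notin\{1,\dots,n\}$.

For $i=2-k,\dots,n$, consider the move that uses $\Delta_i,\dots,\Delta_{i+k-1}$ and drops every path it can. Each of $\Delta_1,\dots,\Delta_n$ occurs in exactly $k$ of these moves. By (b), each path is dropped in at least $k-3$ of them. So their gains sum to at least $(k-3)c(F)-\frac32k\cdot\mathrm{OPT}$. There are fewer than $n+k$ such moves, and $g\ge0$ because the empty move has gain $0$. ∎

**Lemma 4.** *A move of maximum gain can be found with $n^{O(k)}$ operations.*

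*Proof.* Let $e_v$ denote the parent edge of $v$ in $T$. We encode a move by giving each $v\in R$ a label consisting of:

- a bit $z(v)$, saying whether the path containing $e_v$ is dropped;
- for each $j\le k$, a bit $s_j(v)$, saying whether $e_v\in S_j$;
- for each $j\le k$, a vertex $\phi_j(v)\in V$ and, if $\phi_j(v)\ne v$, two distinct edges of $T$ at $v$, called its *$j$-anchors*.

The bits of the root are ignored. Each vertex has at most $2(2n^3)^k$ possible labels. For each vertex $v$ with parent $u$ we require:

1. If $e_v$ is a $j$-anchor of $u$ or $v$, then $s_j(v)=1$.
2. If $e_u$ and $e_v$ lie on the same path of $\mathcal P$, then $z(u)=z(v)$.
3. If $z(v)=1$, then $s_j(v)=1$ for some $j$.

Condition 1 ensures that $\phi_j$ fixes the leaves of $S_j$. Conditions 2 and 3 ensure that $z$ selects whole paths contained in $\bigcup_jS_j$.

Let $P\in\mathcal P$ contain $e_v$, and let $|P|$ be its number of edges. Give $e_v$ the score
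$$\sigma_v=z(v)\,\frac{p(P)}{|P|}-\frac32\sum_{j:\,s_j(v)=1}d(\phi_j(u),\phi_j(v)),$$
or $-\infty$ if a condition fails at $v$. A labelling of finite total score encodes a move whose gain is that score. Conversely, every move has such an encoding: extend $\phi_j$ by the identity outside $S_j$, and choose the $j$-anchors in $S_j$.

The score $\sigma_v$ depends only on the labels $\lambda$ of $u$ and $\mu$ of $v$. So the best total score $M(u,\lambda)$ of the edges below $u$, given that $u$ has label $\lambda$, satisfies
$$M(u,\lambda)=\sum_{v\text{ child of }u}\ \max_\mu\,\bigl(\sigma_v(\lambda,\mu)+M(v,\mu)\bigr).$$
Evaluate this from the leaves up, maximize over the label of the root, and trace back the choices. ∎

**Lemma 5.** *Suppose we are given a list of pairs with potential $\Phi$, and a link set $C$ covering every edge of $T$ that lies on none of their paths. Then we can compute in polynomial time a state with potential at most $\Phi+\frac32c(C)$.*

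*Proof.* In each component of $C$ that meets $R$, take a closed walk traversing every link exactly twice. Cut the walk into pieces at its visits to $R$. For a piece running from $s$ to $t$, let $W$ be its link set, and let $P$ be the path of $T$ from $s$ up to the lowest common ancestor of $s$ and $t$. Then $W$ covers $P$. Add $(P,W)$ to the list if $P$ is nonempty. Each load rises by at most two, so the potential rises by at most $(1+\frac12)c(C)$.

If $C$ covers an edge $e$, then one of the closed walks visits $R$ on both sides of $e$. Some piece of it therefore starts below $e$ and ends on the other side, and the path of that piece contains $e$. So every edge of $T$ now lies on a listed path.

Finally, sort the paths by nondecreasing depth of their tops, and keep each edge only in the first path containing it. If an earlier path contains an edge $e$ of $P$, it also contains all edges of $P$ above $e$. So each path shrinks to a lower segment of itself. Discard the pairs whose path becomes empty. This raises no load and yields a state. ∎

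To *apply* a move, delete the pairs of its dropped paths. Then use Lemma 5, with $C$ the union of the realizations of its $k$ drawings.

Suppose that a link $f\in F$ belongs to $m_f$ of the deleted pairs. Since $H(\ell_f)-H(\ell_f-m_f)\ge m_f/\ell_f$, the deletion lowers $\Phi$ by at least
$$\sum_{f\in F} c(f)\,\frac{m_f}{\ell_f}=\sum_{P\in\mathcal D}p(P).$$
Lemma 5 then raises $\Phi$ by at most $\frac32$ times the cost of the drawings. Hence **applying a move lowers $\Phi$ by at least its gain.**

## 5. Proof of the theorem

The algorithm is as follows.

1. Sort the links by nondecreasing cost, and let $C_0$ be the shortest feasible prefix. Obtain a state by applying Lemma 5 to $C_0$ and the empty list.
2. While the maximum gain exceeds $c(F)/(n+k)$, apply a move of maximum gain.
3. Return $F$.

**Cost.** The link set of every state is feasible. At termination, Lemma 3 gives
$$c(F)\ \ge\ (k-3)\,c(F)-\tfrac32k\cdot\mathrm{OPT}.$$
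Therefore
$$c(F)\le\frac{3k}{2(k-4)}\,\mathrm{OPT}=\Bigl(\frac32+\frac6{k-4}\Bigr)\mathrm{OPT}\le(1.5+\varepsilon)\,\mathrm{OPT}.$$

**Running time.** Every feasible set contains a link at least as expensive as the last link of $C_0$. So $c(C_0)\le|L|\cdot\mathrm{OPT}$, and initially $\Phi\le\frac32|L|\cdot\mathrm{OPT}$. A state has fewer than $n$ pairs, so in every state
$$\mathrm{OPT}\le c(F)\le\Phi\le n\,c(F).$$

If $\mathrm{OPT}=0$, then all prices in the initial state are zero and the algorithm stops at once. Otherwise, each iteration multiplies $\Phi$ by at most $1-\frac1{n(n+k)}$. So there are at most $n(n+k)\ln(\frac32|L|)$ iterations.

By Lemmas 4 and 5, each iteration takes $n^{O(k)}=n^{O(1/\varepsilon)}$ operations. Prices are recomputed from the input costs and the loads in each iteration, so for rational costs all numbers have polynomial length. ∎
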